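\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\hG}{\widehat G}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cm}[2]{[\![#1,#2]\!]}

\begin{document}

\title[Bargmann's theorem and Banach--Lie groups]{Bargmann's theorem and central extensions \\ of Banach--Lie groups}
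\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bargmann's theorem reduces the lifting problem for projective unitary representations of a Lie group to Lie algebra cohomology. We settle the question of its validity for continuous representations of Banach--Lie groups, by showing that a topological central extension of such a group is a Lie group exactly when its space of one-parameter subgroups is locally convex. It follows that the theorem holds whenever the Lie algebra is a $K$-space, for instance when it is superreflexive. It fails for a contractible group modelled on $\ell^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A connected symmetry group $G$ of a quantum system acts on the rays of a Hilbert space $\cH$, that is, by a homomorphism $\rho \colon G \to PU(\cH)$. The natural requirement on $\rho$ is continuity in the strong operator topology. Bargmann \cite{Bar} proved that if $G$ is a simply connected finite-dimensional Lie group whose Lie algebra satisfies $H^2(\fg, \RR) = 0$, then every such $\rho$ lifts to a continuous unitary representation.

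The obstruction to a lift is the extension of topological groups
\begin{equation}
\label{eq:intro-exact}
1 \to U(1) \to G^\sharp \to G \to 1, \qquad G^\sharp = \{ (g, U) \in G \times U(\cH) : \rho(g) = [U] \}.
\end{equation}
The substance of Bargmann's theorem is that $G^\sharp$ is automatically a Lie group, so that \eqref{eq:intro-exact} is controlled by a Lie algebra cocycle. This can be seen by smoothing a group cocycle with Haar measure, or from the theorem of Iwasawa and Gleason that an extension of Lie groups is a Lie group \cite{Iwa, Gle51}.

Both arguments need local compactness, and in infinite dimensions $G^\sharp$ has been given a Lie structure under differentiability assumptions on $\rho$. Toledano Laredo \cite{Tol} treated representations obtained by exponentiating a Lie algebra representation. The most general result we know is that of Janssens and Neeb \cite{JanNee}, which applies when there is a dense set of rays with smooth orbit maps. This is a real restriction, since a continuous unitary representation of a Banach--Lie group need not have any non-zero smooth vectors \cite{BelNee, Nee}. Similarly, the comparison of locally continuous and locally smooth group cohomology in \cite{FucWoc, WagWoc} is confined to finite-dimensional groups. These results leave open whether $G^\sharp$ is a Lie group, and whether Bargmann's theorem holds, when $G$ is a Banach--Lie group and $\rho$ is merely continuous.

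We answer both questions here. In general the answer is no. There is a contractible Banach--Lie group, with vanishing second continuous Lie algebra cohomology, which has an irreducible continuous projective unitary representation that does not lift (Theorem \ref{T:example}). However there is only one way in which things can go wrong. Consider any topological central extension $\hG$ of a Banach--Lie group $G$ by an abelian Banach--Lie group $Z$. We show that the one-parameter subgroups of $\hG$ form a quasi-Banach space $\hg$, which fits into an exact sequence
\begin{equation}
\label{eq:intro-twisted}
0 \to \fz \to \hg \to \fg \to 0,
\end{equation}
and that $\hG$ is a Banach--Lie group if and only if $\hg$ is locally convex (Theorem \ref{T:main}). The Banach spaces $\fg$ for which every sequence \eqref{eq:intro-twisted} has locally convex middle term are Kalton's $K$-spaces. So Bargmann's theorem holds, with no differentiability assumption, for all Hilbert--Lie groups, for the Schatten unitary groups with $1 < p < \infty$, and for Sobolev and continuous gauge groups (Corollary \ref{C:bargmann}).

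When $\hG$ is abelian and $G$ is the additive group of a Banach space, the link with $K$-spaces is known from work of Cabello S\'anchez \cite{Cab} and Bello, Chasco and Dom\'inguez \cite{BelChaDom}, and Ribe's space \cite{Rib} is then an extension which is not a Lie group. The difficulty for non-abelian groups is that the cocycle of the extension comes with no modulus of continuity, and there is no measure with which to average it. We obtain a modulus from two identities in the free group, borrowed from the theory of commutator length of Culler \cite{Cul} and Bavard \cite{Bav}. The estimates which result play the role of Gleason's estimates in Hilbert's fifth problem \cite{Gle52}.

Section \ref{S:projective} recalls what we need about Banach--Lie groups and twisted sums, and then constructs the counterexample which motivates the rest. In Section \ref{S:one-parameter} we estimate the cocycle of a central extension and define the space $\hg$. The main theorem is proved in Section \ref{S:lie}. We return to projective representations in Section \ref{S:bargmann}, where we also indicate some questions that remain.

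\section{Projective representations of Banach--Lie groups}
\label{S:projective}

\subsection{Central extensions and twisted sums}
\label{SS:review}

We collect some standard material, referring to \cite{Bou} for Banach--Lie groups and to \cite{KalPecRob} for twisted sums. We write $A \lesssim B$ or $A = O(B)$ for an inequality which holds up to a constant independent of the variables involved, and $C$ for such a constant, which may change from line to line. Group commutators are written $\cm{g}{h} = ghg^{-1}h^{-1}$.

Let $G$ be a real Banach--Lie group with Lie algebra $\fg$. For $x, y$ near zero we have $\exp x \exp y = \exp (x * y)$, where $*$ is the Baker--Campbell--Hausdorff product. It is analytic, and near zero it satisfies
$$
\| x * y - x - y \| \lesssim \|x\| \|y\| \quad\text{and}\quad \|x_1 * \cdots * x_n\| \leq 2 \sum \|x_i\|,
$$
the latter whenever the sum is small enough. We will use three further facts. A continuous local homomorphism between Banach--Lie groups is analytic, and is given in exponential coordinates by a continuous homomorphism of Lie algebras. A topological group which is locally isomorphic to a Banach--Lie algebra with the product $*$ is a Banach--Lie group. Lastly, if $G$ is simply connected (which for us includes connected), then every continuous homomorphism from $\fg$ to the Lie algebra of a Banach--Lie group integrates to $G$. We denote by $H^2_c(\fg, \RR)$ the cohomology of continuous Lie algebra cochains.

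\begin{definition}
Let $Z$ be an abelian Banach--Lie group. A \emph{topological central extension} of $G$ by $Z$ is a Hausdorff topological group $\hG$ with a continuous open surjective homomorphism $q \colon \hG \to G$, whose kernel is central and is identified with $Z$ as a topological group.
\end{definition}

The sequence \eqref{eq:intro-exact} is an example, because $U(\cH) \to PU(\cH)$ is open for the strong topologies.

A \emph{quasi-norm} is defined like a norm, except that the triangle inequality need only hold up to a constant. A \emph{twisted sum} of Banach spaces $\fz$ and $\fg$ is a quasi-normed space containing $\fz$ as a closed subspace, with quotient $\fg$. It is automatically complete. If it is locally convex then it is a Banach space under an equivalent norm, although $\fz$ need not be complemented in it.

\begin{definition}
A Banach space $\fg$ is a \emph{$K$-space} if every twisted sum of $\RR$ and $\fg$ is locally convex.
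\end{definition}

The following known results will be needed only for the applications.

\begin{proposition}[\cite{Die, Kal78, KalRob}]
\label{P:K-spaces}
If $\fg$ is a $K$-space, then every twisted sum of a Banach space $\fz$ and $\fg$ is locally convex. Banach spaces of non-trivial type, in particular superreflexive spaces, are $K$-spaces. So are $\mathcal L_\infty$-spaces, such as $C(X)$ for compact $X$, and their quotients.
\end{proposition}

On the other hand $\ell^1$ is not a $K$-space \cite{Kal78, Rib}.

\subsection{A projective representation which does not lift}
\label{SS:example}

Let $S$ be the universal cover of $SL(2, \RR)$, with Lie algebra $\fs$ and a left invariant Riemannian distance $d$. Define
$$
G = \Big\{ s = (s_1, s_2, \dots) : s_j \in S, \ \sum d(s_j, 1) < \infty \Big\},
$$
with the metric $\sum d(s_j, s_j')$. The coordinatewise exponential makes $G$ a separable Banach--Lie group with Lie algebra $\fg = \ell^1(\fs)$. A diffeomorphism $S \to \RR^3$ taking $1$ to $0$ is bi-Lipschitz on compact sets, so it induces a homeomorphism $G \to \ell^1(\RR^3)$. Hence $G$ is contractible.

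We also have $H^2_c(\fg, \RR) = 0$. Indeed, let $\omega$ be a continuous cocycle. As $\fs$ is perfect, the cocycle identity shows that different summands of $\fg$ are $\omega$-orthogonal. On the $j^{\text{th}}$ summand Whitehead's lemma gives $\omega(x, y) = f_j([x, y])$ for a unique $f_j \in \fs^*$, and $\|f_j\| \lesssim \|\omega\|$. The $f_j$ therefore define a bounded functional on $\fg$ whose coboundary is $\omega$.

Let $\nu$ be the even part of the oscillator representation of $S$ \cite{Fol}. It is irreducible, and has an orthonormal basis $e_0, e_1, \dots$ of smooth vectors on which the rotation subgroup $k(t)$ acts by $\nu(k(t)) e_n = e^{i(n + 1/4)t} e_n$. An element $x \in \fs$ sends $e_n$ to a combination of $e_{n-1}, e_n, e_{n+1}$ with coefficients $O((n+1)\|x\|)$. Consider the unit vector and matrix coefficient
$$
\psi = \sum_{n \geq 0} \frac{e_n}{\sqrt{(n+1)(n+2)}}, \qquad \varphi(a) = \langle \psi, \nu(a) \psi \rangle \quad (a \in S),
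$$
where the inner product is linear in its second argument. Splitting the sum at $n = M$ gives $\| \nu(\exp x) \psi - \psi\| \lesssim \|x\| M^{1/2} + M^{-1/2}$. Taking $M$ close to $1/\|x\|$ we obtain
\begin{equation}
\label{eq:modulus}
1 - |\varphi(a)| \leq \tfrac12 \| \nu(a) \psi - \psi \|^2 \lesssim d(a, 1).
\end{equation}
The phase of $\varphi$ behaves worse. We have
$$
\operatorname{Im} \varphi(k(t)) = \sum_{n \geq 0} \frac{\sin((n + 1/4)t)}{(n+1)(n+2)}.
$$
For small $t > 0$ the terms with $n \leq 1/t$ contribute at least a constant times $t \log(1/t)$, and the remaining terms contribute $O(t)$. So $\theta(t) = \arg \varphi(k(t))$ satisfies
\begin{equation}
\label{eq:phase}
\theta(t) \to 0 \quad\text{and}\quad \theta(t)/t \to \infty \quad\text{as } t \to 0^+.
\end{equation}
The same logarithm is present in Ribe's space, and in Kalton's realisation of it as a space of random variables \cite{Kal85}. Combining it with von Neumann's infinite tensor products \cite{vNe} gives our first result.

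\begin{theorem}
\label{T:example}
The group $G$ is contractible and satisfies $H^2_c(\fg, \RR) = 0$, but it has an irreducible continuous projective unitary representation, on a separable Hilbert space, which does not lift to a continuous unitary representation.
\end{theorem}

\begin{proof}
Let $\cH$ be the infinite tensor product of copies of the space of $\nu$ along the vector $\Psi = \psi \otimes \psi \otimes \cdots$. It is the closed span of the vectors
$$
v = v_1 \otimes \cdots \otimes v_l \otimes \psi \otimes \psi \otimes \cdots,
$$
with each $v_j$ a unit vector. The subgroup $G_0 \subset G$ of finitely supported sequences acts on $\cH$ by $\Pi(s) = \bigotimes \nu(s_j)$, and this representation is irreducible because $\nu$ is.

For $a \in S$ put $\chi(a) = \overline{\varphi(a)}/|\varphi(a)|$, or $\chi(a) = 1$ if $\varphi(a) = 0$. For $s \in G$ let
$$
U_m(s) = \chi(s_1) \nu(s_1) \otimes \cdots \otimes \chi(s_m) \nu(s_m) \otimes 1 \otimes \cdots.
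$$
If $m' > m \geq l$ then $\langle U_m(s) v, U_{m'}(s) v \rangle = \prod_{m < j \leq m'} |\varphi(s_j)|$, which tends to $1$ as $m \to \infty$ by \eqref{eq:modulus}. Hence $U_m(s)$ converges strongly to an isometry $U(s)$. As $U_m(s) U_m(s')$ is a unit scalar times $U_m(ss')$, the same is true of the limits. In particular $U(s)$ is unitary, and $\rho(s) = [U(s)]$ is a homomorphism. Moreover
$$
\langle v, U(s) v \rangle = \prod_{j \leq l} \chi(s_j) \langle v_j, \nu(s_j) v_j \rangle \prod_{j > l} |\varphi(s_j)|
$$
tends to $1$ as $s \to 1$, again by \eqref{eq:modulus}. So $\rho$ is continuous. It is irreducible as it agrees with $[\Pi]$ on $G_0$.

Suppose $V$ is a continuous lift of $\rho$. On $G_0$ it differs from $\Pi$ by a character, and $G_0$ is perfect, so $V = \Pi$ there. For small $t > 0$ let $n = \lfloor \pi/\theta(t) \rfloor$, and let $s(t) \in G_0$ have its first $n$ entries equal to $k(t)$ and the rest equal to $1$. By \eqref{eq:phase} we have $nt \to 0$ and $n\theta(t) \to \pi$. Thus $s(t) \to 1$ in $G$, whereas
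$$
\langle \Psi, V(s(t)) \Psi \rangle = |\varphi(k(t))|^n e^{i n \theta(t)} \to -1.
$$
This contradicts the continuity of $V$.
\end{proof}

\section{One-parameter subgroups of a central extension}
\label{S:one-parameter}

Theorem \ref{T:example} shows that there is an obstruction to lifting which Lie algebra cohomology does not see. To identify it, we fix an arbitrary Banach--Lie group $G$ and a topological central extension $q \colon \hG \to G$ by an abelian Banach--Lie group $Z$, with Lie algebra $\fz$.

\subsection{The local group of the extension}
\label{SS:local}

Since $Z$ and $G$ are first countable, so is $\hG$ \cite[5.38(e)]{HewRos}. As $q$ is open we can therefore choose a map $\sigma \colon \fg \to \hG$ with $q \sigma = \exp$ and $\sigma(0) = 1$ which is continuous at $0$. On a small ball $B \subset \fg$ we can write
$$
\sigma(x) \sigma(y) = \sigma(x * y) \exp_Z c(x, y),
$$
where $c \colon B \times B \to \fz$ has norm at most $1$, tends to zero at the origin, and satisfies the cocycle identity near the origin. We assume nothing else about $c$, not even measurability.

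Let $L = B \times \fz$, with the partially defined product
$$
(x, z)(y, w) = (x * y, z + w + c(x, y)).
$$
For $g = (x, z)$ we write
$$
\|g\| = \|x\|, \qquad F(g) = z, \qquad |g| = \|x\| + \|z\|.
$$
We call $\|g\|$ the \emph{size} of $g$, and say that $g$ is \emph{small} if its size is less than a suitable constant. Notice that this places no restriction on $F(g)$. The map
$$
\Phi \colon L \to \hG, \qquad \Phi(x, z) = \sigma(x) \exp_Z z
$$
is multiplicative. For all small $\delta > 0$ it is injective on $\{|g| < \delta\}$, and the images of these sets form a base of neighbourhoods of $1$.

There is an $\epsilon > 0$ such that any word in elements of $L$ whose sizes add up to at most $\epsilon$ has a value independent of the bracketing. Any identity in a free group between such words is then valid in $L$. We will also use the identities
\begin{equation}
\label{eq:long}
(aga^{-1})^n = a g^n a^{-1}, \qquad (ku)^n = k \, (uku^{-1}) \cdots (u^{n-1} k u^{1-n}) \, u^n,
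\end{equation}
for $\|a\|$, $n\|g\|$, $n\|k\|$ and $n\|u\|$ small. These follow by induction on $n$, each step being an identity between words in a bounded number of small elements.

\begin{lemma}
\label{L:lines}
After shrinking $B$, the map $\sigma$ can be chosen so that $c$ is bounded, tends to zero at the origin, and vanishes on all collinear pairs $(sx, tx)$.
\end{lemma}

\begin{proof}
Fix $v \in \fg$ of norm $\epsilon/20$, and consider elements of $L$ lying over the segment $\{tv : |t| \leq 2\}$. Any two of these commute. Indeed $c(sv, tv) - c(tv, sv)$ is bounded, alternating and locally additive in each variable, so it is bilinear and hence zero.

For each $n$ there is a unique $g_n$ over $v/n$ with $g_n^n = (v, 0)$, and uniqueness implies $g_{mn}^m = g_n$. So $g(m/n) = g_n^m$ defines a local homomorphism $g(t) = (tv, b(t))$ for rational $t$. This means that
$$
b(s + t) = b(s) + b(t) + c(sv, tv), \qquad b(0) = b(1) = 0.
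$$
Let $M$ be the maximum of $\|b\|$ on $[0, 1] \cap \frac1n \ZZ$. For $t \leq 1/2$ the formula for $b(2t)$ gives $\|b(t)\| \leq (M + 1)/2$. For $t > 1/2$ the formula for $b(t + (1 - t))$ then gives $\|b(t)\| \leq (M + 3)/2$. Hence $M \leq 3$. The formula for $b(2t)$ now shows that $\limsup_{t \to 0} \sup_v \|b(t)\|$ is at most half of itself, so $b(t) \to 0$ uniformly in $v$.

For real $t$ with $|t| \leq 1$ choose rationals $t_k \to t$ and put $h_k = g(t_k)((t - t_k)v, 0)$. These elements all lie over $tv$. By commutativity $h_k h_l^{-1}$ is the product of $g(t_k - t_l)$ and two other elements tending to $(0, 0)$, so $F(h_k)$ is a Cauchy sequence. Its limit $b(t)$ does not depend on the $t_k$, and $g(t) = (tv, b(t))$ is characterised by $|g(t) g(t_k)^{-1}| \to 0$. By commutativity $g$ is still a local homomorphism. Also $b$ is still bounded, and tends to zero with $t$, uniformly in $v$.

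Now choose one $v$ on each line through the origin and replace $\sigma(tv)$ by $\Phi(g(t))$.
\end{proof}

From now on $\sigma$ is chosen in this way. Then $(x, z)^n = (nx, nz)$ for all integers $n$ with $n\|x\|$ small, and in particular $F(g^n) = nF(g)$. We measure the cocycle, and the commutators in $L$, by the non-decreasing functions
$$
D(r) = \sup_{\|x\|, \|y\| \leq r} \|c(x, y)\|, \qquad \gamma(r) = \sup_{\|g\|, \|h\| \leq r} \| F(\cm{g}{h}) \|.
$$
Both are bounded, and $D(r) \to 0$ as $r \to 0$. It is immediate from the definition of the product that
\begin{equation}
\label{eq:product}
\Big\| F(g_1 \cdots g_n) - \sum F(g_i) \Big\| \leq (n - 1) \, D\Big(2 \sum \|g_i\|\Big).
\end{equation}
We also have, for small $a$ and $g$,
\begin{equation}
\label{eq:conj}
F(aga^{-1}) = F(g) + O(\|g\|).
\end{equation}
This is clear if $\|g\| = 0$. Otherwise choose $n$ so that $n\|g\|$ is comparable to a small constant. Then \eqref{eq:long} and \eqref{eq:product} give $nF(aga^{-1}) = nF(g) + O(1)$, and we divide by $n$.

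\subsection{Estimates for the cocycle}
\label{SS:estimates}

Our aim is to show that $D(r) \lesssim r$. The main step is to obtain any power of $r$ at all. We will bound $D(r)$ by its value at a much smaller radius, plus a small error. As nothing is known yet about how fast $D$ decays, it is essential that this value appears with coefficient one. The count which achieves this is the one Bavard used to compute the defect of a homogeneous quasimorphism from its values on commutators \cite{Bav}.

\begin{proposition}
\label{P:holder}
For small $r$ we have $D(r) \lesssim r^{1/10}$.
\end{proposition}

\begin{proof}
Let $g, h$ have size at most $r$, and let $N$ be an even integer with $N^4 r$ small. The identities
$$
\cm{ab}{e} = a \cm{b}{e} a^{-1} \cm{a}{e}, \qquad \cm{a}{be} = \cm{a}{b} \, b \cm{a}{e} b^{-1}
$$
express $\cm{g^N}{h^N}$ as a product of $N^2$ conjugates of $\cm{g}{h}$, by the elements $h^j g^i$ with $0 \leq i, j < N$. The words involved have length $O(N^3)$, so for this step it is enough that $N^3 r$ be small. Each conjugate has size $O(r^2)$. From \eqref{eq:product} and \eqref{eq:conj} we get
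\begin{equation}
\label{eq:square}
\big\| F(\cm{g^N}{h^N}) - N^2 F(\cm{g}{h}) \big\| \leq N^2 D(CN^2 r^2) + CN^2 r^2.
\end{equation}
Since $\gamma$ is bounded it follows that
\begin{equation}
\label{eq:gamma}
\gamma(r) \leq D(CN^2 r^2) + CN^{-2}.
\end{equation}

Next we sort the word $(gh)^N$. Put $w_j = g^j h^j (gh)^{N - j}$. For $j \leq N - 2$ the words $w_j$ and $w_{j+2}$ are
$$
g^j \cdot (h^j)(gh)(g) \cdot h (gh)^{N-j-2} \quad\text{and}\quad g^j \cdot (g)(gh)(h^j) \cdot h (gh)^{N-j-2}.
$$
In any group $(abe)(eba)^{-1} = \cm{ab}{ea^{-1}}$. Hence $w_j = K_j w_{j+2}$, where
$$
K_j = \cm{g^j h^j g h g^{-j}}{\, g^{j+1} h^{-j} g^{-j}},
$$
and so
$$
(gh)^N = K_0 K_2 \cdots K_{N-2} \; g^N h^N.
$$
There are $N/2$ factors $K_j$. Each is a commutator of elements of size $O(Nr)$, and so has size $O(N^2 r^2)$. Applying $F$ and using \eqref{eq:product}, first for the product of the $K_j$ and then for the three remaining factors, we find
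$$
N \| F(gh) - F(g) - F(h) \| \leq \frac{N}{2} \gamma(CNr) + \frac{N}{2} D(CN^3 r^2) + C.
$$
Divide by $N$, take the supremum over $g$ and $h$, and apply \eqref{eq:gamma} at the radius $CNr$. The result is
$$
D(r) \leq D(CN^4 r^2) + C/N.
$$
Choosing $N$ comparable to $r^{-1/10}$ gives $D(r) \leq D(r^{3/2}) + Cr^{1/10}$ for all small $r$. We iterate this inequality. As $D$ tends to zero we obtain $D(r) \leq C \sum_{k \geq 0} r^{(3/2)^k/10} \lesssim r^{1/10}$.
\end{proof}

To improve the exponent, and later to add one-parameter subgroups, we introduce for $x, y \in \fg$ and small $t \in \RR$
$$
a(t) = (tx, 0)(ty, 0)(-tx - ty, 0), \qquad \eta(t) = F(a(t)).
$$

\begin{lemma}
\label{L:bootstrap}
Suppose that $D(r) \lesssim r^\beta$, where $0 < \beta < 1$ and $\beta \neq 1/2$. Then for small $r$:
\begin{enumerate}
\item $\gamma(r) \lesssim r^{2\beta}$;
\item $\eta(s + t) = \eta(s) + \eta(t) + O(r^{2\beta})$ whenever $\|x\|, \|y\| \leq 1$ and $|s|, |t| \leq r$;
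\item $D(r) \lesssim r + r^{2\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $N = 2$ in \eqref{eq:square} gives $\gamma(r) \leq \frac14 \gamma(2r) + Cr^{2\beta}$. Iterating until the radius is comparable to a small constant proves (1), because $2\beta < 2$.

Call an element $k$ \emph{negligible} if $\|k\| \lesssim r^2$ and $\|F(k)\| \lesssim r^{2\beta}$. By \eqref{eq:product} and \eqref{eq:conj}, conjugates and bounded products of negligible elements are negligible. By (1), so are commutators of elements of size $O(r)$. Permuting a bounded number of factors of size $O(r)$ therefore changes their product by a negligible factor on the left. Now $a(s + t)$ is a permutation of the six factors of $a(s) a(t)$, so $a(s + t) = k \, a(s) a(t)$ with $k$ negligible. The three factors on the right have size $O(r^2)$, and (2) follows from \eqref{eq:product}.

In particular $\eta(t) = \frac12 \eta(2t) + O(|t|^{2\beta})$. Iterating as before, and using $2\beta \neq 1$, we obtain $\|\eta(r)\| \lesssim r + r^{2\beta}$. To deduce (3) write $k = a(r)$ and $u = (rx + ry, 0)$, so that $c(rx, ry) = F(ku)$. Let $n$ be a power of two such that $nr$ is comparable to a small constant. By \eqref{eq:long},
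$$
(ku)^n = k_0 k_1 \cdots k_{n-1} u^n, \qquad k_j = u^j k u^{-j}.
$$
Each $k_j$ has size $O(r^2)$, and $F(k_j) = \eta(r) + O(r^2)$ by \eqref{eq:conj}. Multiply the $k_j$ in pairs, then the pairs in pairs, and so on. The $i^{\text{th}}$ stage introduces $n/2^i$ values of $c$, each of which is $O((2^i r^2)^\beta)$. As $\beta < 1$ their total is $O(n r^{2\beta})$. Hence
$$
n \, c(rx, ry) = F((ku)^n) = n \eta(r) + O(n r^{2\beta}) + O(1),
$$
which proves (3).
\end{proof}

Starting from Proposition \ref{P:holder} and applying the Lemma with $\beta = \frac1{10}, \frac15, \frac25, \frac45$ in turn, we conclude that $D(r) \lesssim r$. In particular the Lemma applies with $\beta = \frac34$. Together with \eqref{eq:conj} this gives, for small elements of $L$,
\begin{equation}
\label{eq:gleason}
|gh| \lesssim |g| + |h|, \qquad |aga^{-1}| \lesssim |g|, \qquad |\cm{g}{h}| \lesssim (\|g\| + \|h\|)^{3/2}.
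\end{equation}

\subsection{Adding one-parameter subgroups}
\label{SS:addition}

Let $\hg$ be the set $\fg \times \fz$, with the scalar multiplication $t(x, z) = (tx, tz)$. We regard $L$ as a subset of $\hg$, and extend $\|\cdot\|$ and $|\cdot|$ to $\hg$ by the same formulas. For every $X \in \hg$ the curve $t \mapsto tX$ is a local one-parameter subgroup of $L$. Conversely, let $g(t)$ be a local one-parameter subgroup with $|g(t)| \to 0$ as $t \to 0$. It lies over a line, on which $c$ vanishes, so $F(g(t))$ is additive and locally bounded. Hence $g(t) = tX$ for a unique $X$. Thus $\Phi$ identifies $\hg$ with the set of continuous one-parameter subgroups of $\hG$.

Let $\|x\|, \|y\| \leq 1$. By part (2) of Lemma \ref{L:bootstrap} with $\beta = \frac34$, the sequence $2^m \eta(2^{-m} t)$ converges. Its limit is within $O(|t|^{3/2})$ of $\eta(t)$, and is additive and locally bounded in $t$. It is therefore linear, so that
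\begin{equation}
\label{eq:Omega}
\eta(t) = t \, \Omega(x, y) + O(|t|^{3/2})
\end{equation}
for some $\Omega(x, y) \in \fz$ of norm $O(1)$. By rescaling, $\Omega(x, y) = \lim_{t \to 0} \eta(t)/t$ exists for all $x, y \in \fg$. It satisfies $\Omega(tx, ty) = t\Omega(x, y)$ and $\|\Omega(x, y)\| \lesssim \|x\| + \|y\|$. We define an addition on $\hg$ by
$$
(x, z) + (y, w) = (x + y, z + w + \Omega(x, y)).
$$

\begin{proposition}
\label{P:twisted}
With these operations $\hg$ is a vector space, $|\cdot|$ is a quasi-norm, and $\hg$ is a twisted sum of $\fz$ and $\fg$. If $X$ and $Y$ have size at most $r$, with $r$ small, then their product in $L$ satisfies
\begin{equation}
\label{eq:first-order}
| XY - (X + Y) | \lesssim r^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Applying \eqref{eq:Omega} to $x/r$ and $y/r$, with $t = r$, gives
\begin{equation}
\label{eq:trotter}
| XY (X + Y)^{-1} | \lesssim r^{3/2}.
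\end{equation}
By \eqref{eq:gleason}, the germs at $t = 0$ of curves in $L$ with $|g(t)| = O(|t|)$ form a group. Those with $|g(t)| = o(|t|)$ form a normal subgroup, and the quotient is abelian. The map sending $X$ to the class of $t \mapsto tX$ is injective. Indeed if $|(tX)(tY)^{-1}| = o(|t|)$, then $X$ and $Y$ have the same first coordinate, and then also the same second coordinate. By \eqref{eq:trotter} this map takes sums to products, and it takes $-X$ to the inverse. So $\hg$ is an abelian group under addition.

The distributive laws hold because $\Omega$ is homogeneous and vanishes on collinear pairs. The bound on $\Omega$ shows that $|\cdot|$ is a quasi-norm. The projection $\hg \to \fg$ is linear and maps the unit ball onto the unit ball, and its kernel is $\fz$ with its given norm.

Finally put $k = XY(X + Y)^{-1}$. Applying \eqref{eq:trotter} to the pair $XY$ and $-(X + Y)$ shows that $k' = k \, (XY - (X + Y))^{-1}$ satisfies $|k'| \lesssim r^{3/2}$. Since $XY - (X + Y) = k'^{-1} k$, the estimate \eqref{eq:first-order} follows from \eqref{eq:gleason}.
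\end{proof}

\section{The Lie structure and local convexity}
\label{S:lie}

We have now attached a twisted sum $\hg$ to every topological central extension. If $\hG$ is to be a Banach--Lie group then $\hg$ should be its Lie algebra, and so must be locally convex. Our main result is that nothing more is needed.

\begin{theorem}
\label{T:main}
Let $\hG$ be a topological central extension of a Banach--Lie group $G$ by an abelian Banach--Lie group $Z$. Then $\hG$ is a Banach--Lie group if and only if $\hg$ is locally convex. In that case $\hg$ is its Lie algebra, and if $\fz$ is complemented in $\hg$, for instance if $Z$ is finite-dimensional, then $\hG \to G$ has analytic local sections.
\end{theorem}

\begin{proof}
First suppose that $\hG$ is a Banach--Lie group. Matching one-parameter subgroups gives a homogeneous bijection $\iota$ from $\hg$ to the Lie algebra of $\hG$, with $\Phi(tX) = \exp(t \iota(X))$ for small $t$. Both $\Phi$ and $\exp$ take the small balls about zero to a base of neighbourhoods of $1$, so $\|\iota(X)\|$ is comparable to $|X|$. By \eqref{eq:trotter} the logarithm of
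$$
\exp(t\iota(X)) \exp(t\iota(Y)) \exp(-t\iota(X + Y))
$$
is $o(|t|)$, which means that $\iota$ is additive. Hence $\hg$ is isomorphic to a Banach space.

Conversely suppose that $\hg$ is locally convex, so that it is a Banach space for a norm equivalent to $|\cdot|$. We begin by defining a bracket. For small $a \in L$ and any $X \in \hg$, the curve $t \mapsto a (tX) a^{-1}$ is a local one-parameter subgroup, so it has the form $t \mapsto t \Ad(a) X$. Conjugation preserves the group of germs and the normal subgroup used in the proof of Proposition \ref{P:twisted}, so $\Ad(a)$ is linear. It is bounded by \eqref{eq:gleason}. It fixes $\fz$, covers the adjoint action of $G$, and depends only on the first coordinate of $a$. If $\|a\| \leq r = |X|$, then \eqref{eq:first-order} gives
$$
\cm{a}{X} = (\Ad(a) X)(-X) = \Ad(a) X - X + O(r^{3/2}),
$$
and the left hand side is $O(r^{3/2})$ by \eqref{eq:gleason}. Thus the operator norm of $\Ad(a) - 1$ is $O(\|a\|^{1/2})$.

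So $x \mapsto \Ad((x, 0))$ is a norm continuous local homomorphism into $GL(\hg)$. It must equal $e^{A(x)}$ for a continuous homomorphism $A$ from $\fg$ to the Lie algebra of bounded operators on $\hg$. For $X = (x, z)$ define $[X, Y] = A(x) Y$. This bracket is bounded and covers the bracket of $\fg$. It is alternating because $X$ commutes with $tX$ in $L$, and it satisfies the Jacobi identity because $A$ is a homomorphism. Hence $\hg$ is a Banach--Lie algebra containing $\fz$ in its centre.

Denote by $\circ$ the Baker--Campbell--Hausdorff product of $\hg$. As $\fz$ is central, it is defined on all small elements. We claim that $XY = X \circ Y$. The two products cover the same product on $\fg$, and both commute with translation by $\fz$. So for $X = (x, z)$ and $Y = (y, w)$ we can write
$$
XY = X \circ Y + \lambda(x, y), \qquad \lambda(x, y) \in \fz.
$$
Since both products are associative, $\lambda$ is a local cocycle. It vanishes on collinear pairs, and by \eqref{eq:first-order}
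\begin{equation}
\label{eq:lambda}
\|\lambda(x, y)\| \lesssim (\|x\| + \|y\|)^{3/2}.
\end{equation}
Let $L'$ be the local group defined in the same way as $L$, using $\lambda$ in place of $c$, and let $F'$ be its second coordinate. By the construction of the bracket we have $XYX^{-1} = e^{\ad X} Y = X \circ Y \circ (-X)$. This says that $\lambda(x, y) + \lambda(x * y, -x) = 0$, or in other words that $F'$ is invariant under conjugation.

Fix small $x$ and $y$, and define $y_j \in \fg$ for $j \geq 0$ by
$$
y_j * (2^{-j} x) = 2^{-j} (y * x).
$$
Then $y_0 = y$, and $\|y_j\| \lesssim 2^{-j} \|y\|$ because $*$ is Lipschitz near zero. In $L'$ put $k = (y_{j+1}, 0)$ and $u = (2^{-j-1} x, 0)$, and consider the identity
$$
(ku)^2 = (k \cdot uku^{-1}) \, u^2.
$$
The left hand side lies over $2^{-j}(y * x)$, so $k \cdot uku^{-1}$ lies over $y_j$. Also $F'(uku^{-1}) = 0$, so that $F'(k \cdot uku^{-1}) = O(\|y_{j+1}\|^{3/2})$ by \eqref{eq:lambda}. Applying $F'$ to the identity therefore gives
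$$
2 \lambda(y_{j+1}, 2^{-j-1} x) = \lambda(y_j, 2^{-j} x) + O\big( (2^{-j} \|y\|)^{3/2} \big).
$$
Multiply by $2^j$ and sum over $j$. As $2^j \lambda(y_j, 2^{-j} x) \to 0$ by \eqref{eq:lambda}, we obtain
$$
\|\lambda(y, x)\| \lesssim \|y\|^{3/2},
$$
uniformly in $x$. Finally, evaluating $F'$ on $(y/n, 0)^n (x, 0)$ in two ways shows that
$$
\lambda(y, x) = \sum_{i=0}^{n-1} \lambda\big(y/n, (iy/n) * x\big) = O(n^{-1/2}).
$$
Letting $n \to \infty$ gives $\lambda = 0$, as claimed.

It follows that $\Phi$ is a local homomorphism from $(\hg, \circ)$ to $\hG$. It is injective near zero and takes a base of neighbourhoods of $0$ to a base of neighbourhoods of $1$, so it is a local isomorphism of topological groups. Hence $\hG$ is a Banach--Lie group with Lie algebra $\hg$. In exponential coordinates $q$ is the projection $\hg \to \fg$, and any bounded linear section of this projection gives an analytic local section of $q$.
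\end{proof}

Combining this with Proposition \ref{P:K-spaces} gives the exact range of validity of the Iwasawa--Gleason theorem for central extensions, in terms of the model space.

\begin{corollary}
\label{C:K-space}
For a Banach space $E$ the following are equivalent.
\begin{enumerate}
\item The space $E$ is a $K$-space.
\item Every topological central extension of a Banach--Lie group modelled on $E$, by an abelian Banach--Lie group, is a Banach--Lie group.
\item Every topological central extension of the additive group $E$ by $U(1)$ is a Banach--Lie group.
\end{enumerate}
\end{corollary}

\begin{proof}
We have just seen that (1) implies (2), and (3) is a special case of (2). If $Y$ is a twisted sum of $\RR$ and $E$, then $\hG = Y/\ZZ$ is an extension of $E$ by $U(1)$ whose one-parameter subgroups form the space $Y$. So (3) implies that $Y$ is locally convex.
\end{proof}

\section{Relation to Bargmann's theorem}
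\label{S:bargmann}

\subsection{Lifting projective representations}

We can now return to the problem we started with. For a continuous projective unitary representation $\rho$ of a Banach--Lie group $G$, denote by $\fg^\sharp$ the twisted sum of $\RR$ and $\fg$ attached to the extension \eqref{eq:intro-exact}.

\begin{corollary}
\label{C:bargmann}
Let $\rho$ be a continuous projective unitary representation of a Banach--Lie group $G$.
\begin{enumerate}
\item If $\fg$ is a $K$-space, then $G^\sharp$ is a Banach--Lie group and $G^\sharp \to G$ is an analytic principal $U(1)$-bundle.
\item If $G$ is simply connected, then $\rho$ lifts to a continuous unitary representation of $G$ if and only if $\fg^\sharp$ is locally convex and the resulting class in $H^2_c(\fg, \RR)$ is zero.
\end{enumerate}
In particular, if $G$ is simply connected, $\fg$ is a $K$-space and $H^2_c(\fg, \RR) = 0$, then every continuous projective unitary representation of $G$ lifts.
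\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{T:main}. If $\rho$ lifts then $G^\sharp \simeq G \times U(1)$, and both conditions in (2) hold. Conversely, if they hold, then $G^\sharp$ is a Banach--Lie group and $\fg^\sharp \to \fg$ has a continuous splitting as Lie algebras. This integrates to a splitting $G \to G^\sharp$. Composing with the projection $G^\sharp \to U(\cH)$ gives the lift.
\end{proof}

It follows that in Theorem \ref{T:example} the space $\fg^\sharp$ is not locally convex and $G^\sharp$ is not a Banach--Lie group. So the hypothesis on $\fg$ in the last assertion of the Corollary cannot be dropped, and neither can the smoothness hypothesis in the theorem of Janssens and Neeb.

\begin{example}
By Proposition \ref{P:K-spaces}, part (1) applies to every Hilbert--Lie group, and to the unitary groups $U_p(\cH)$ of the Schatten ideals for $1 < p < \infty$. It applies to the Sobolev gauge groups $W^{k,p}(M, K)$, where $M$ is a compact manifold, $K$ is a finite-dimensional Lie group, $1 < p < \infty$ and $kp > \dim M$. It also applies to $C(X, K)$ for any compact Hausdorff space $X$. For all these groups, the extension defined by a continuous projective unitary representation is one of the Lie group extensions studied by Lie algebra methods, whether or not the representation has any smooth rays.
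\end{example}

There is a similar consequence for group cohomology. Let $G$ be connected and let $Z$ be a finite-dimensional abelian Lie group with trivial action. The groups $H^2_{\mathrm{loc},s}(G, Z)$ and $H^2_{\mathrm{loc},c}(G, Z)$ classify the central extensions with smooth and with continuous local sections respectively \cite{WagWoc}. The natural map from the first to the second is injective, since continuous homomorphisms of Banach--Lie groups are analytic. Theorem \ref{T:main} shows that it is an isomorphism when $\fg$ is a $K$-space.

\subsection{Conclusion}

For central extensions of Banach--Lie groups, the difference between the topological and the Lie theory thus comes down to the local convexity of a single twisted sum. We have not determined which twisted sums can occur for a given non-abelian group, nor which of these come from unitary representations. Bargmann's theorem may therefore still hold for particular groups whose Lie algebra is not a $K$-space, and the unitary group of the trace class would be a natural test.

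It would also be interesting to remove the assumption that $Z$ is central. Some further condition is then needed, since $L^2(\RR) \rtimes \RR$, with $\RR$ acting by translation, is a topological extension of Hilbert--Lie groups which is not a Banach--Lie group. We expect that it is enough for the adjoint action on the Lie algebra of the kernel to be norm continuous, but we do not prove this here.

\end{document}
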